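\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\kk}{\Bbbk}
\newcommand{\PkC}{P$\Bbbk$C}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bdn}{\mathrm{bdn}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}

\begin{document}

\title{A short proof that PRC and P$p$C fields are NTP$_2$ exactly when they are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

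\begin{abstract}
We give a short proof of Montenegro's theorem that a pseudo real closed field is NTP$_2$ if and only if it is bounded, and that a bounded pseudo real closed or pseudo $p$-adically closed field with $n\geq 1$ orders or $p$-adic valuations is strong of burden $n$. An elementary sunflower lemma for finite field extensions replaces the density and amalgamation theorems of the earlier proofs. For unbounded fields we write down a formula with TP$_2$. It works in the $p$-adic case too, so we obtain both parts of Conjecture 5.1 of Chernikov, Kaplan and Simon.
\end{abstract}

\tableofcontents

\section{Introduction}

Following Ax \cite{Ax}, a field is \emph{pseudo algebraically closed} (PAC) if all absolutely irreducible varieties over it have rational points. One may ask this only of the varieties that have a simple point in every real closure, or in every $p$-adic closure. This gives the \emph{pseudo real closed} (PRC) fields of Prestel \cite{Pre} and the \emph{pseudo $p$-adically closed} (P$p$C) fields of Grob \cite{Gr} and of Haran and Jarden \cite{HJ}.

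A field is \emph{bounded} if it has finitely many extensions of each finite degree. Boundedness characterizes the PAC fields with a simple theory \cite{ChPi,Cha}, while real closed and $p$-adically closed fields are NIP. The NTP$_2$ theories include both the simple and the NIP theories, and Chernikov, Kaplan and Simon conjectured that boundedness characterizes NTP$_2$ among PRC fields and among P$p$C fields \cite[Conjecture 5.1]{CKS}. Montenegro \cite{Mon} proved the conjecture for PRC fields, proved that bounded P$p$C fields are NTP$_2$, and computed the burden in both cases.

We reprove these results, and add the remaining implication for P$p$C fields, in the following form.

\begin{thm}\label{main}
Let $K$ be a PRC or P$p$C field, in the language of rings.
\begin{enumerate}
\item $\Th(K)$ is NTP$_2$ if and only if $K$ is bounded.
\item If $K$ is bounded, then $\Th(K)$ is strong, and $K$ has a finite number $n$ of orders (respectively, $p$-adic valuations). If $n\geq 1$, affine $r$-space has burden $nr$ for every $r\geq1$. If $n=0$, the affine line has burden $1$.
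\end{enumerate}
\end{thm}

Montenegro's proof for bounded fields has two main ingredients: a density theorem for definable sets, and an amalgamation theorem for types. They are then applied repeatedly along an indiscernible sequence. The generalization by Montenegro and Rideau-Kikuchi \cite{MRK} also rests on density and amalgamation. Johnson \cite{Joh} independently treated existentially closed fields with several orders and valuations.

The proof given here uses neither ingredient, and it never approximates local points on a variety. That a tuple satisfies a formula is witnessed by a finite field extension. Moving this extension along an indiscernible sequence produces infinitely many extensions of the same degree. By boundedness, infinitely many of them form a sunflower: they contain a common field, over which they are linearly disjoint from each other and from the algebraic closure of the constants. Their compositum is then regular and embeds in every real or $p$-adic closure. The definition of a PRC or P$p$C field now gives a common solution of infinitely many instances of the formula.

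For unbounded PRC fields, TP$_2$ was deduced in \cite[Section 5.1]{CKS} and \cite{Mon} from the PAC case, due to Chatzidakis, by adjoining $\sqrt{-1}$. That reduction does not apply to P$p$C fields, and \cite{Mon} leaves this case aside. The equivalence for P$p$C fields is stated in \cite[Section 5.1]{Tou}, in a summary of Montenegro's work, but we know of no written proof. We treat all cases at once with an explicit formula.

Several ideas below come from earlier work. The pattern giving the lower bound on the burden is Montenegro's, and so is the count showing that each order or valuation can account for only $r$ rows of a pattern. The description of types in Section \ref{sec:types} is known \cite{Jar82,Jar91,Mon,MRK}, and we include a direct proof. The sunflower lemma is a field version of the $\Delta$-system lemma. Passing to a linearly disjoint subfamily is a familiar step in field arithmetic, used for instance in the proof of \cite[Theorem 3.9]{Cha}. The Galois group in Lemma \ref{shifts} was computed by Bary-Soroker \cite{Bar12,Bar14}, and Lemma \ref{twist} is an instance of the classical field crossing, or twisting, argument \cite{FJ,Bar12}. Sets of polynomials that generate a prescribed extension were used in \cite{PW} and \cite{KMW} to show that large simple fields and large rosy fields are bounded. We do not revisit the further results of \cite{Mon} on complete types, forking and resilience.

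Section \ref{sec:prelim} lists the facts that we quote. Section \ref{sec:bounded} describes types in bounded fields and proves the sunflower lemma and its consequence for consistency. In Section \ref{sec:stability} we compute the burden, treat unbounded fields, and deduce Theorem \ref{main}.

\section{Preliminaries on PRC and P$p$C fields}\label{sec:prelim}

\begin{para}\textbf{Notations and Conventions.}
Fields have characteristic zero and are structures in the language of rings. We write $F^{\alg}$ for the algebraic closure of $F$ and $\G(F)$ for its absolute Galois group. An extension $L/F$ is \emph{regular} if $L\cap F^{\alg}=F$. Equivalently, $L$ and $F^{\alg}$ are linearly disjoint over $F$.

Throughout, $\kk$ is either $\mathbb{R}$ or $\Q_p$. The models of $\Th(\kk)$ are the real closed fields, respectively the $p$-adically closed fields.
\end{para}

\subsection{Real closed and $p$-adically closed fields}

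\begin{fact}\label{local}
Let $F\models\Th(\kk)$ and let $C$ be a subfield of $F$.
\begin{enumerate}
\item $C^{\alg}\cap F$ is an elementary substructure of $F$.
\item $C^{\alg}\cap F\subseteq\dcl^F(C)$.
\item Suppose that some sequences in $F$ are mutually indiscernible over $C$, and let $b\in F^r$. Then at most $r$ of the sequences fail to be indiscernible over $Cb$.
\end{enumerate}
\end{fact}

For real closed fields (1) and (2) are classical. For $p$-adically closed fields see \cite{PR} and \cite[Proposition 3.4]{Van}. Item (3) is the dp-minimality of $\Th(\kk)$ \cite{DGL} together with the subadditivity of dp-rank \cite{KOU}.

\subsection{Pseudo real closed and pseudo $p$-adically closed fields}

\begin{defn}
A \emph{localization} of a field $K$ is an algebraic extension of $K$ which is a model of $\Th(\kk)$. We call $K$ \emph{\PkC} if every absolutely irreducible variety over $K$ that has a simple point in each localization of $K$ has a $K$-rational point.
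\end{defn}

Thus \PkC{} means PRC when $\kk=\mathbb{R}$, and P$p$C when $\kk=\Q_p$. A \PkC{} field without localizations is PAC. By a \emph{prime} of $K$ we mean an order in the first case and a $p$-adic valuation in the second.

\begin{fact}\label{pkc}
\begin{enumerate}
\item The \PkC{} fields form an elementary class \cite[Theorem 4.1]{Pre}, \cite[Lemma 10.1]{Jar91}.
\item Each prime of a \PkC{} field $K$ is induced by a localization, which is unique up to $K$-isomorphism (Artin--Schreier for orders, \cite[Theorem 10.8]{Jar91} for valuations).
\item Distinct primes of a \PkC{} field induce distinct topologies \cite[Proposition 1.6]{Pre}, \cite[Theorem 10.8]{Jar91}. Hence finitely many non-empty sets, open for pairwise distinct primes, have a common point \cite[Theorem 4.1]{PZ}.
\end{enumerate}
\end{fact}

\begin{lem}\label{finite}
A bounded \PkC{} field $K$ has finitely many primes, and each is definable with parameters.
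\end{lem}

\begin{proof}
The group $K^\times/K^{\times2}$ is finite, because $K$ has finitely many quadratic extensions. Let $K'$ be a localization. The set $S=K\cap K'^{\times2}$ is a union of cosets of $K^{\times2}$, so it is definable and there are finitely many possibilities for it. The prime induced by $K'$ is defined from $S$. In the real case $x>0$ if and only if $x\in S$. In the $p$-adic case (including $p=2$), $v(x)\geq0$ if and only if $1+4px^2\in S$.
\end{proof}

\section{Bounded PRC and P$p$C fields}\label{sec:bounded}

\begin{para}\textbf{Notation \& Setting.}\label{setting}
Let $K$ be a bounded \PkC{} field with $n\geq0$ primes. Let $K_1,\dots,K_n\subseteq K^{\alg}$ represent its localizations up to $K$-isomorphism. Let $M\succ K$ be $\kappa$-saturated and strongly $\kappa$-homogeneous, for some large $\kappa>|K|$. \emph{Small} means of size less than $\kappa$. By Fact \ref{pkc}(1), $M$ is \PkC.

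A small field $A$ with $K\subseteq A\subseteq M$ is \emph{closed} if $A^{\alg}\cap M=A$. If $A$ is closed or $A=M$, then $A/K$ is regular, and we put
\[A_i=AK_i\cong A\otimes_KK_i\subseteq M^{\alg}.\]
Every $\sigma\in\Aut(M/K)$ extends to the automorphism $\sigma\otimes\id$ of $M_i$.
\end{para}

\begin{lem}\label{galois}
Let $A$ be closed or equal to $M$.
\begin{enumerate}
\item The restriction map $\G(A)\to\G(K)$ is an isomorphism. In particular $A$ is bounded, and every algebraic extension $A'$ of $A$ equals $A(A'\cap K^{\alg})$.
\item Up to $M$-isomorphism, the localizations of $M$ are $M_1,\dots,M_n$. Moreover $A_i\prec M_i$.
\item If $A$ is closed and $f:A\to M$ is a $K$-embedding, then $f(A)$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $d$ there is a finite extension $K[X]/(g)$ of $K$ in which all polynomials of degree $d$ over $K$ split. This is a first-order property of $g$, so $M^{\alg}=MK^{\alg}$. Hence the composite of the restriction maps $\G(M)\to\G(A)\to\G(K)$ is injective. Both maps are onto by regularity, so both are isomorphisms.

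(2) Let $M'$ be a localization of $M$. By Fact \ref{local}(1), $M'\cap K^{\alg}$ is a localization of $K$, so it is $K$-isomorphic to some $K_i$. By (1), $M'$ is $M$-isomorphic to $M_i$.

Conversely, fix $i$. Since $K\prec M$ and $K\subseteq K_i$, compactness gives a $K$-embedding of $M$ into an elementary extension of $K_i$. The relative algebraic closure of $M$ in this extension is a localization of $M$, and its elements algebraic over $K$ form the field $K_i$. By (1) it is $M$-isomorphic to $M_i$.

Finally, (1) gives $A^{\alg}\cap M_i=A(M_i\cap K^{\alg})=A_i$. So $A_i\prec M_i$ by Fact \ref{local}(1).

(3) The field $f(A)$ is $K$-isomorphic to $A$, so it also satisfies (1). Hence $f(A)^{\alg}\cap M=f(A)(K^{\alg}\cap M)=f(A)$.
\end{proof}

\subsection{Types}\label{sec:types}

\begin{lem}\label{extend}
Let $A$ be closed. Let $L$ be a small regular extension of $A$ which has an $A$-embedding into $M_i$ for every $i$. Then every $K$-embedding $f:A\to M$ extends to an embedding $L\to M$.
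\end{lem}

\begin{proof}
A ring homomorphism defined on a field is injective. So, by saturation, it suffices to extend $f$ to a ring homomorphism $R\to M$ for each finitely generated $A$-subalgebra $R$ of $L$.

By regularity, $R$ is the coordinate ring of an absolutely irreducible variety $V$ over $A$. An $A$-embedding $R\to M_i$ is a generic point of $V$, hence a simple one. As $A_i\prec M_i$, the variety $V$ has a simple point in $A_i$. The embedding $f\otimes\id:A_i\to M_i$ sends this point to a simple point of $V^f$, the variety obtained by applying $f$ to the equations of $V$. So $V^f$ has a simple point in every localization of $M$, and therefore a point in $M$. This point is the required homomorphism.
\end{proof}

\begin{cor}\label{witness}
Let $A$ be closed, let $a$ and $b$ be finite tuples from $A$ and $M$ respectively, and suppose that $M\models\phi(b,a)$. Then there is a finite extension $L$ of $A(b)$, contained in $M$, such that $M\models\phi(\iota(b),a)$ for every $A$-embedding $\iota:L\to M$.
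\end{cor}

\begin{proof}
Let $B\subseteq B'$ be closed fields. Then $B'/B$ is regular and $B'\subseteq M_i$ for all $i$. By Lemma \ref{extend} every $K$-embedding $B\to M$ extends to $B'$, and by Lemma \ref{galois}(3) the image is again closed. So the $K$-isomorphisms between closed fields form a back-and-forth system, and every $K$-embedding of a closed field into $M$ is a partial elementary map.

Apply this to $B=A(b)^{\alg}\cap M$. We see that the quantifier-free type of $B$ over $A$ implies $\phi(b,a)$. By saturation a finite part of it does so. Let $L$ be generated over $A(b)$ by the elements of $B$ that occur in this part.
\end{proof}

\subsection{A sunflower lemma}

The next lemma is pure field theory.

\begin{lem}\label{sunflower}
Let $A$ be a bounded field and $F$ a regular extension of $A$. Let $L_j\subseteq F^{\alg}$, for $j\in\omega$, be extensions of $F$ of degree at most $d$. Then there are an infinite set $J\subseteq\omega$ and a field $D$ with $F\subseteq D\subseteq\bigcap_{j\in J}L_j$ such that the family consisting of $DA^{\alg}$ and the $L_j$, $j\in J$, is linearly disjoint over $D$.
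\end{lem}

\begin{proof}
Consider the extensions $D$ of $F$ for which $J_0=\{j:D\subseteq L_j\}$ is infinite. The field $F$ is one of them, and all of them have degree at most $d$ over $F$. Choose one of maximal degree.

\begin{claim}
Let $E\subseteq F^{\alg}$ be a finite extension of $D$. For all but finitely many $j\in J_0$, the fields $L_j$ and $EA^{\alg}$ are linearly disjoint over $D$.
\end{claim}

\begin{proof}[Proof of the claim]
Enlarging $E$, we may assume that $E/D$ is Galois. Then $EA^{\alg}/D$ is Galois, so it suffices to show that $D_j:=L_j\cap EA^{\alg}$ equals $D$ for all but finitely many $j\in J_0$.

Let $A_0=E\cap A^{\alg}$. Since $F/A$ is regular, $[A_0:A]\leq[E:F]$. Restriction identifies $\Gal(EA^{\alg}/E)$ with $\G(A_0)$. As $[ED_j:E]\leq d$, it follows that $ED_j=EA'$ for some extension $A'$ of $A$ of degree at most $d[E:F]$. By boundedness, all extensions of $A$ of degree at most $d[E:F]$ lie in one finite extension $A^*$. So every $D_j$ is among the finitely many fields between $D$ and $EA^*$. By the choice of $D$, each of these fields other than $D$ is contained in only finitely many $L_j$.
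\end{proof}

Choose $j_0<j_1<\cdots$ in $J_0$ inductively. By the claim we can take $L_{j_m}$ linearly disjoint over $D$ from $DL_{j_0}\cdots L_{j_{m-1}}A^{\alg}$. Put $J=\{j_m:m\in\omega\}$.
\end{proof}

\subsection{Consistency along an automorphism}

\begin{prop}\label{key}
Let $A$ be closed, let $\sigma\in\Aut(M/K)$ satisfy $\sigma(A)=A$, and let $b$ be a finite tuple from $M$. Suppose that $F=A(b)$ has an automorphism $\tau$ such that:
\begin{enumerate}
\item[(a)] $\tau|_A=\sigma|_A$ and $\tau(b)=b$;
\item[(b)] for each $i$, $\tau$ is a partial elementary map of the field $M_i$.
\end{enumerate}
Let $a$ be a tuple from $A$ with $M\models\phi(b,a)$. Then $\{\phi(x,\sigma^j(a)):j\in J\}$ is consistent for some infinite $J\subseteq\omega$.
\end{prop}

\begin{proof}
Take $L$ as in Corollary \ref{witness}. It is regular over $A$, being contained in $M$. Extend $\tau$ to an automorphism of $F^{\alg}$ and put $L_j=\tau^j(L)$. Since $\tau$ preserves $A$ and $F$, each $L_j$ is regular over $A$ and has degree $[L:F]$ over $F$.

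Write $L\cong F[X]/(g)$, so that $L_j\cong F[X]/(\tau^j(g))$. The polynomial $g$ has a root in $M\subseteq M_i$. By (b), $\tau^j(g)$ has a root in $M_i$ too. So there are $F$-embeddings
\[\iota_{i,j}:L_j\to M_i\qquad(1\leq i\leq n,\ j\in\omega).\]

Let $D$ and $J$ be given by Lemma \ref{sunflower}. The field $D$ has only finitely many $F$-embeddings into each $M_i$. Passing to an infinite subset of $J$, we may therefore assume that, for each $i$, the restriction $\iota_{i,j}|_D$ is the same for all $j\in J$.

Let $L_J$ be the compositum of the $L_j$ with $j\in J$. By linear disjointness it is their tensor product over $D$. Hence, for each $i$, the maps $\iota_{i,j}$ combine to an $F$-embedding $L_J\to M_i$. Also $L_J$ is linearly disjoint from $DA^{\alg}$ over $D$, and $D$ is regular over $A$ because it lies in some $L_j$. So $L_J$ is regular over $A$. By Lemma \ref{extend} there is an $A$-embedding $\iota:L_J\to M$.

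Let $j\in J$. By (a), the map $\sigma^{-j}\circ\iota\circ\tau^j:L\to M$ is an $A$-embedding, and it sends $b$ to $\sigma^{-j}(\iota(b))$. By the choice of $L$ we have $M\models\phi(\sigma^{-j}(\iota(b)),a)$. Applying $\sigma^j$ gives $M\models\phi(\iota(b),\sigma^j(a))$. Thus $\iota(b)$ satisfies all the required formulas.
\end{proof}

\section{NTP$_2$ and burden in PRC and P$p$C fields}\label{sec:stability}

\begin{defn}
An \emph{inp-pattern of depth $\lambda$} in a finite tuple of variables $x$ is an array of formulas $\phi_l(x,a_{l,j})$, for $l<\lambda$ and $j\in\omega$, such that:
\begin{enumerate}
\item each \emph{row} $\{\phi_l(x,a_{l,j}):j\in\omega\}$ is $m_l$-inconsistent for some $m_l\in\omega$;
\item each \emph{path} $\{\phi_l(x,a_{l,\eta(l)}):l<\lambda\}$, where $\eta:\lambda\to\omega$, is consistent.
\end{enumerate}
The \emph{burden} of affine $r$-space, written $\bdn(M^r)$, is the supremum of the depths of such patterns with $|x|=r$. A theory is \emph{strong} if it has no inp-pattern of infinite depth. It has \emph{TP$_2$} if it has one of depth $\omega$ in which $\phi_l$ and $m_l$ do not depend on $l$, and it is \emph{NTP$_2$} otherwise. So strong theories are NTP$_2$.
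\end{defn}

\begin{fact}[{\cite[Lemma 2.2 and Theorem 2.5]{Che}}]\label{inp}
\leavevmode
\begin{enumerate}
\item If there is an inp-pattern of depth $\lambda$ in $x$, then there is one whose sequences of parameters are mutually indiscernible over a given small set. By compactness these sequences may be indexed by $\Z$.
\item A theory with no inp-pattern of infinite depth in a single variable is strong.
\end{enumerate}
\end{fact}

\subsection{Burden of bounded fields}

We keep the setting of \ref{setting}.

\begin{thm}\label{burden}
If $n\geq1$, then $\bdn(M^r)=nr$ for all $r\geq1$. If $n=0$, then $\bdn(M)=1$. In both cases $\Th(K)$ is strong.
\end{thm}

\begin{proof}
Assume first that $n\geq1$.

\emph{Lower bound.} In the real case let $B_i\subseteq K$ be the interval $(0,1)$ of the $i$-th order, and let $c_j=j$. In the $p$-adic case let $B_i$ be the $i$-th valuation ring, and let $c_j=p^{-j}$. For fixed $i$, the sets $c_j+B_i$ with $j\in\omega$ are non-empty, open for the $i$-th prime, and pairwise disjoint. They are uniformly definable by Lemma \ref{finite}. For each pair $(i,s)$ with $1\leq i\leq n$ and $1\leq s\leq r$, take the row of formulas $x_s\in c_j+B_i$. Every path is consistent by Fact \ref{pkc}(3), applied in each coordinate. So $\bdn(M^r)\geq nr$.

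\emph{Upper bound.} Suppose that $\phi_l(x,a_{l,j})$ is an inp-pattern of depth $nr+1$ with $|x|=r$. We take the sequences $(a_{l,j})_{j\in\Z}$ mutually indiscernible over $K$. Let $b\in M^r$ satisfy $\phi_l(x,a_{l,0})$ for all $l$.

Finite tuples with the same type over $K$ in $M$ are conjugate under $\Aut(M/K)$, which acts on $M_i$. So the sequences are also mutually indiscernible over $K$ in each field $M_i$. By Fact \ref{local}(3), for each $i$ at most $r$ of them fail to be indiscernible over $Kb$ in $M_i$. Hence there is a row, which we write as $\phi(x,a_j)$, such that $(a_j)_{j\in\Z}$ is indiscernible over $Kb$ in every $M_i$.

Choose $\sigma\in\Aut(M/K)$ with $\sigma(a_j)=a_{j+1}$ for all $j\in\Z$. Put
\[C=K(a_j:j\in\Z),\qquad A=C^{\alg}\cap M.\]
Then $A$ is closed and $\sigma(A)=A$.

Fix $i$. The map that fixes $Kb$ and sends each $a_j$ to $a_{j+1}$ is elementary in $M_i$. So it extends to an elementary permutation $\tau_i$ of $\dcl^{M_i}(Cb)$. Now $\tau_i$ and the automorphism $\sigma\otimes\id$ of $M_i$ agree on $C$. Hence they agree on $\dcl^{M_i}(C)$, which contains $A$ by Fact \ref{local}(2). Thus $\tau_i$ restricts to an automorphism $\tau$ of $A(b)$ with $\tau|_A=\sigma|_A$ and $\tau(b)=b$. These two conditions determine $\tau$, so it does not depend on $i$.

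The hypotheses of Proposition \ref{key} therefore hold, with $a=a_0$. So infinitely many of the formulas $\phi(x,a_j)$ have a common solution, which is impossible for a row of an inp-pattern.

Now assume that $n=0$. As $M$ is infinite, $\bdn(M)\geq1$. Suppose that there is an inp-pattern of depth $2$ in one variable. Let $\phi(x,a_j)$ be its first row, with $(a_j)_{j\in\Z}$ indiscernible over $K$, and define $\sigma$ and $A$ as above. The set $\phi(M,a_0)$ meets every set of the second row, and each point lies in only finitely many of those. So $\phi(M,a_0)$ is infinite, and by saturation it contains an element $b$ transcendental over $A$. Then $\sigma|_A$ extends to an automorphism of $A(b)$ fixing $b$. Condition (b) of Proposition \ref{key} is vacuous, and we reach the same contradiction.

In both cases $\Th(K)$ is strong by Fact \ref{inp}(2).
\end{proof}

\subsection{Unbounded fields}

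We now drop the setting of \ref{setting}. For an $N$-tuple $x$ we write
\[P_x=X^N+x_1X^{N-1}+\dots+x_N.\]
An \emph{\'etale} $K$-algebra is a finite product of finite field extensions of $K$. In characteristic zero, the \'etale algebras of dimension $N$ are exactly the algebras $K[X]/(P_w)$ with $P_w$ separable, and each has finitely many subalgebras.

\begin{lem}\label{shifts}
Let $C$ be an algebraically closed field, let $c_1,\dots,c_m\in C$ be distinct, and let $x$ be an $N$-tuple of indeterminates. The Galois group of $\prod_l(P_x+c_l)$ over $C(x)$ is the full product $S_N^m$ of the symmetric groups on the roots of the factors.
\end{lem}

\begin{proof}
Fix $l$. Embed $C(x)$ in the fraction field $\Omega$ of the power series ring $C[[y_1,\dots,y_N]]$ by setting $P_x+c_l=\prod_s(X-y_s)$. Let $l'\neq l$. Modulo the maximal ideal, $P_x+c_{l'}$ becomes the separable polynomial $X^N+c_{l'}-c_l$. By Hensel's lemma it has $N$ roots in the power series ring, and their constant terms are distinct. A permutation of the $y_s$ induces an automorphism of $\Omega$ over $C(x)$ that preserves constant terms, so it fixes each of these roots. Hence the Galois group contains the $l$-th factor of $S_N^m$.
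\end{proof}

\begin{lem}\label{twist}
Let $K$ be \PkC, let $R_1,\dots,R_m$ be \'etale $K$-algebras of dimension $N$, and let $c_1,\dots,c_m\in K$ be distinct. For a field $K'\supseteq K$, consider the following condition on $x\in K'^N$:
\begin{equation}\label{cond}
K'[X]/(P_x+c_l)\cong R_l\otimes_KK'\quad\text{as $K'$-algebras, for all }l.
\end{equation}
If \eqref{cond} has a solution for every localization $K'$ of $K$, then it has a solution for $K'=K$.
\end{lem}

\begin{proof}
Choose bases, so as to view each $R_l$ as affine $N$-space over $K$. Write $\chi_z$ for the characteristic polynomial of multiplication by $z$. Let $U\subseteq\mathbb{A}^N$ be the open set of those $x$ for which every $P_x+c_l$ is separable. Define $V$ over $K$ by
\[V=\{(x,z_1,\dots,z_m)\in U\times R_1\times\dots\times R_m:\ \chi_{z_l}=P_x+c_l\text{ for all }l\}.\]
An element with separable characteristic polynomial generates its algebra. So $x\in K'^N$ satisfies \eqref{cond} if and only if it lifts to a point of $V(K')$.

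Over $K^{\alg}$ each $R_l$ becomes the split algebra $(K^{\alg})^N$. A point of $V$ is then a point $x\in U$ together with an enumeration of the roots of each $P_x+c_l$. Thus $V\to U$ is finite \'etale, and $V$ is smooth. By Lemma \ref{shifts}, the absolute Galois group of $K^{\alg}(x)$ acts transitively on the generic fibre, so $V$ is absolutely irreducible. By hypothesis $V$ has a point in every localization. Hence $V(K)\neq\emptyset$.
\end{proof}

\begin{thm}\label{tp2}
Let $K$ be an unbounded \PkC{} field. For some $N$, the formula $\phi(x;y,w)$ with $|x|=|w|=N$ and $|y|=1$ that says
\[K[X]/(P_x+y)\cong K[X]/(P_w)\quad\text{as $K$-algebras}\]
witnesses TP$_2$.
\end{thm}

\begin{proof}
The condition is first-order, since an isomorphism is given by an $N\times N$ matrix. As $K$ is unbounded, for some $d$ it has pairwise non-isomorphic extensions $L_j$, $j\in\omega$, of degree $d$. We first enlarge them so that they become isomorphic over every localization.

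The field $\kk$ has finitely many extensions of degree at most $d$, each generated by an algebraic number (by Krasner's lemma, when $\kk=\Q_p$). So there is a finite Galois extension $E/\Q$ such that all polynomials of degree $d$ over $\kk$ split in $E\kk$. This is a first-order property of $\kk$, so it holds for every localization $K'$ of $K$. Put $N=d[E:\Q]$ and $R_j=L_j\otimes_\Q E$, an \'etale $K$-algebra of dimension $N$. The algebra $E\otimes_\Q K'$ is a product of copies of $EK'$, and $L_j\otimes_KEK'\cong(EK')^d$. Therefore
\begin{equation}\label{same}
R_j\otimes_KK'\cong E^d\otimes_\Q K'\quad\text{for all $j$ and all localizations $K'$.}
\end{equation}
Each $R_j$ contains $L_j$ and has finitely many subalgebras. So, after passing to a subsequence, the $R_j$ are pairwise non-isomorphic.

Write $R_j\cong K[X]/(P_{w_j})$ with $w_j\in K^N$, and $E^d\cong\Q[X]/(P_u)$ with $u\in\Q^N$. For all $c\in\kk$ close enough to $0$ we have $\kk[X]/(P_u+c)\cong\kk[X]/(P_u)$. This follows from continuity of roots when $\kk=\mathbb{R}$, and from Krasner's lemma when $\kk=\Q_p$. Choose distinct rational numbers $c_l$, $l\in\omega$, with this property. By elementary equivalence and \eqref{same},
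\begin{equation}\label{locsol}
K'[X]/(P_u+c_l)\cong R_j\otimes_KK'\quad\text{for all $l,j$ and all localizations $K'$.}
\end{equation}

Consider the array $\phi(x;c_l,w_j)$. Its rows are $2$-inconsistent, because the $R_j$ are pairwise non-isomorphic. A finite part of a path is a condition of the form \eqref{cond}. By \eqref{locsol} it has the solution $x=u$ in every localization, so by Lemma \ref{twist} it has a solution in $K$. Hence every path is consistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is bounded, then Lemma \ref{finite} and Theorem \ref{burden} give (2). In particular $\Th(K)$ is NTP$_2$. If $K$ is unbounded, then $\Th(K)$ has TP$_2$ by Theorem \ref{tp2}.
\end{proof}

\end{document}
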